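\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the LDPs for projections of $\ell_p^n$-balls]{A short proof of the large deviation principles for random projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Prochno and Th\"ale proved large deviation principles for the Euclidean norm of a uniform point of the $\ell_p^n$-ball after projection onto a random $k_n$-dimensional subspace. We give a short proof of both of their theorems. It uses no probabilistic representation of the ball, no multivariate Cram\'er theorem and no limit theorem for heavy-tailed sums, and it treats all values of $\lim k_n/n$ at once. The only large deviation result quoted is the G\"artner--Ellis theorem on the real line, which is not needed for $p<2$.
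\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Klartag's central limit theorem \cite{Klartag}, most low-dimensional marginals of a high-dimensional isotropic convex body are nearly Gaussian. Their typical behavior therefore says little about the body. Their rare events say more, as Gantert, Kim and Ramanan \cite{GKR} showed by proving large deviation principles (LDPs) for one-dimensional projections of $\ell_p^n$-balls. Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT} then treated subspaces of growing dimension, and the survey \cite{Prochno} describes the developments since. This paper gives a simpler proof of the two main theorems of \cite{APT}.

To state them, fix $p\in[1,\infty]$. For $n\geq2$ let $X^{(n)}$ be uniform in the unit ball $\B_p^n$ of $\ell_p^n$, and let $E^{(n)}$ be an independent Haar distributed subspace of $\R^n$ of dimension $k_n\in\{1,\ldots,n-1\}$. Writing $P_E$ for the orthogonal projection onto $E$, put
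\[
R^{(n)}:=n^{\frac1p-\frac12}\big\|P_{E^{(n)}}X^{(n)}\big\|_2\,,\qquad \bR:=(R^{(n)})_{n\geq2}\,.
\]
For $p<\infty$ let $f_p(x):=c_p^{-1}e^{-|x|^p/p}$, with $c_p:=2p^{1/p}\Gamma(1+1/p)$, be the $p$-generalized Gaussian density. For $p\in[2,\infty)$ and $x\geq0$ define
\begin{align*}
\cI_p(t_1,t_2)&:=\log\int_\R e^{t_1z^2+t_2|z|^p}f_p(z)\dif z\,,\\
\cI_p^*(x_1,x_2)&:=\sup_{t_1\in\R,\ t_2<1/p}\big[t_1x_1+t_2x_2-\cI_p(t_1,t_2)\big]\,,\\
\cJ_p(x)&:=\inf\big\{\cI_p^*(x_1,x_2):x_1,x_2>0,\ x_1^{1/2}x_2^{-1/p}=x\big\}\,.
\end{align*}
For the cube, set $\cI_\infty(t):=\log\int_0^1e^{tz^2}\dif z$ and $\cJ_\infty(x):=\sup_{t\in\R}[tx^2-\cI_\infty(t)]$. Throughout, $\inf\emptyset=+\infty$, $\log(c/0)=+\infty$ for $c>0$, and a term whose prefactor $\lambda$ or $1-\lambda$ vanishes is read as $0$.

\begin{thm}[{\cite[Theorem 1.1]{APT}}]\label{thm:large}
If $p\in[2,\infty]$ and $k_n/n\to\lambda\in[0,1]$, then $\bR$ satisfies an LDP with speed $n$ and rate function
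\[
\cI_\bR(y)=\begin{cases}
\inf\limits_{x\geq y}\Big[\frac\lambda2\log\frac{\lambda x^2}{y^2}+\frac{1-\lambda}2\log\frac{1-\lambda}{1-y^2x^{-2}}+\cJ_p(x)\Big]&:y>0\\
\cJ_p(0)&:y=0,\ \lambda>0\\
\inf\limits_{x\geq0}\cJ_p(x)&:y=0,\ \lambda=0\\
+\infty&:y<0\,.
\end{cases}
\]
\end{thm}

For $p<2$ a single large coordinate can make the norm atypically large, and the speed drops.

\begin{thm}[{\cite[Theorem 1.2]{APT}}]\label{thm:small}
If $p\in[1,2)$ and $k_n/n\to\lambda\in(0,1]$, then $\bR$ satisfies an LDP with speed $n^{p/2}$ and rate function
\[
\cI_\bR(y)=\begin{cases}
\frac1p\big(\frac{y^2}\lambda-m\big)^{p/2}&:y\geq\sqrt{\lambda m}\\
+\infty&:\text{otherwise}\,,
\end{cases}
\]
where $m:=\int_\R x^2f_p(x)\dif x=\frac{p^{2/p}}3\frac{\Gamma(1+3/p)}{\Gamma(1+1/p)}$.
\end{thm}

We have corrected two misprints in the arXiv version of \cite{APT}. There the second moment $m$ is printed with $p^{p/2}$ in place of $p^{2/p}$, and the integral defining $\cI_\infty$ carries a factor $2$, which is incompatible with $\cI_\infty(0)=0$.

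Let us recall the existing proofs. The one in \cite{APT} starts from the representation of $X^{(n)}$ due to Schechtman and Zinn \cite{SZ} and Rachev and R\"uschendorf \cite{RR}. This writes $R^{(n)}$ as a radial variable times two quotients of sums. For $p\geq2$ the quotients are handled by Cram\'er's theorem in $\R^2$ and contraction principles, with separate arguments for $\lambda=0$, $\lambda\in(0,1)$ and $\lambda=1$. For $p<2$ the main estimate is a theorem of Gantert, Ramanan and Rembart \cite{GRR} on stretched exponential sums, and four further random factors are removed by exponential equivalence. Kabluchko, Prochno and Th\"ale \cite[Theorems 1.2 and 1.3]{KPT} obtained LDPs for norms of $X^{(n)}$ itself by the same methods. Kim, Liao and Ramanan \cite{KLR} showed in general that an LDP for the Euclidean norm yields LDPs for random projections, and they also treated the case $p<2$, $\lambda=0$ left open in \cite{APT}. For $\ell_p^n$-balls their input is again the Schechtman--Zinn representation, together with \cite{KPT} when $p<2$.

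Like \cite{APT,KLR}, we separate the length of $X^{(n)}$ from the effect of the projection. The rest of the proof has three parts.
\begin{itemize}
\item The angle between $X^{(n)}$ and $E^{(n)}$ has a bounded explicit density. Laplace's method gives its LDP for all $\lambda\in[0,1]$ at once, and the normalizing constant never has to be computed.
\item One change of measure evaluates $\int e^{s\|y\|_2^2}\dif y$ over the rescaled ball. For $p\geq2$ the resulting exponent is finite and differentiable for every real $s$, so the simplest form of the G\"artner--Ellis theorem gives the LDP for the length.
\item The case $s=0$ of the same formula shows that the uniform measure is at most $e^{o(\sqrt n)}$ times a product measure. For $p<2$ the upper bound then follows from Markov's inequality. The lower bound is the volume of an inscribed cylinder.
\end{itemize}
No radial variable and no quotient of sums has to be estimated.

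The individual devices have precedents. Exponential tilting of Lebesgue measure was used for Orlicz balls in \cite{KLR} and by Kabluchko and Prochno \cite{KP}, and our Lemma \ref{lem:tilt} is a weighted version of the argument for \cite[Proposition 3.1]{KP}. Truncation at the height of one large summand goes back to Nagaev \cite{Nagaev}; see \cite{GRR,BKLP} for proofs on the logarithmic scale. We also find that $\cJ_p(x)=\cI_p^*(x^2,1)$ for $2\leq p<\infty$ and all $x>0$. For $p>2$ and $x$ above the typical value, this identity is due to Kaufmann \cite{Kaufmann}, following Liao and Ramanan \cite{LR}. Our contribution is the short route that these devices give to the two theorems.

Section \ref{sec:prelim} contains the background and the change of measure. Section \ref{sec:rep} splits $R^{(n)}$ into a length and an angle, whose LDPs are proved in Section \ref{sec:aux} and combined in Section \ref{sec:main}. A standard lemma on independent sequences is proved in the appendix.

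\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|A|$ for the Lebesgue measure of $A$, and $\E[\xi;D]$ for the integral of a random variable $\xi$ over an event $D$. The symbol $o(\,\cdot\,)$ refers to $n\to\infty$ with all other parameters fixed. With $n^{1/\infty}=1$, put
\[
K_n:=n^{1/p}\B_p^n\,,\qquad Y^{(n)}:=n^{1/p}X^{(n)}\,,\qquad T^{(n)}:=\tfrac1n\|Y^{(n)}\|_2^2\,.
\]
Thus $Y^{(n)}$ is uniform in $K_n$.

\subsection{Large deviation principles}

\begin{df}
Let $\sigma_n\to\infty$, and let $\cI:\R\to[0,\infty]$ have compact level sets $\{\cI\leq\alpha\}$, $\alpha\in\R$. Real random variables $A_n$ satisfy an \emph{LDP with speed $\sigma_n$ and rate function $\cI$} if
\[
\limsup_{n\to\infty}\frac{\log\Pro(A_n\in F)}{\sigma_n}\leq-\inf_F\cI\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log\Pro(A_n\in G)}{\sigma_n}\geq-\inf_G\cI
\]
for all closed $F\subset\R$ and all open $G\subset\R$.
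\end{df}

We use the following special case of \cite[Theorem 2.3.6]{DZ}.

\begin{proposition}[G\"artner--Ellis]\label{prop:GE}
Suppose that $\Lambda(s):=\lim_n\frac1n\log\E e^{nsA_n}$ exists and is finite for every $s\in\R$, and that $\Lambda$ is differentiable on $\R$. Then $(A_n)$ satisfies an LDP with speed $n$ and rate function $a\mapsto\sup_{s\in\R}[sa-\Lambda(s)]$.
\end{proposition}

The next fact is standard (compare \cite[Exercise 4.2.7]{DZ}). Its proof is in the appendix.

\begin{lemma}\label{lem:pair}
Let $(A_n)$ and $(B_n)$ satisfy LDPs with the same speed and with rate functions $\cI$ and $\cJ$. Suppose that $A_n$ and $B_n$ are independent for each $n$, and let $\Phi:\R^2\to\R$ be continuous. Then $(\Phi(A_n,B_n))$ satisfies an LDP with that speed and rate function $y\mapsto\inf\{\cI(a)+\cJ(b):\Phi(a,b)=y\}$.
\end{lemma}

\subsection{Integration over $\ell_p^n$-balls}

Let $p<\infty$. For $s\in\R$ and $t\geq0$ define
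\[
M(s,t):=\log\int_\R e^{sx^2-t|x|^p}\dif x\in(-\infty,\infty]\,,\qquad L(s):=\inf_{t>0}\,[t+M(s,t)]\,.
\]
The substitution $x\mapsto rx$ gives
\begin{equation}\label{eq:scaling}
M(s,t)=\log r+M(r^2s,r^pt)\,,\qquad r>0\,.
\end{equation}
In particular $M(0,t)=\log c_p-\frac1p\log(pt)$, and therefore
\begin{equation}\label{eq:L0}
L(0)=\tfrac1p+\log c_p\,.
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $p\in[1,\infty)$ and $s\in\R$, with $s=0$ if $p<2$. Then $L(s)=t+M(s,t)<\infty$ for some $t\geq0$, and
\[
\log\int_{K_n}e^{s\|y\|_2^2}\dif y=nL(s)+o(\sqrt n)\,.
\]
\end{lemma}

\begin{proof}
Consider $h(t):=t+M(s,t)=\log\int_\R e^{sx^2+t(1-|x|^p)}\dif x$ on $[0,\infty)$. It is finite for large $t$ and lower semicontinuous by Fatou's lemma. Integrating only over $|x|\leq\frac12$ shows that $h(t)\to\infty$ as $t\to\infty$. So $h$ attains its minimum at some $t\geq0$. This minimum equals $L(s)$, since $h(0+)=h(0)$ by monotone convergence.

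For this $t$, let $\xi_1,\xi_2,\ldots$ be independent with density $e^{sx^2-t|x|^p-M(s,t)}$. Finiteness of $M(s,t)$ forces $s<0$ if $t=0$, and $s<t$ if $p=2$, so the density always decays at least exponentially. Put $b:=\E|\xi_1|^p$ and $S_n:=\sum_{i=1}^n|\xi_i|^p$. The derivative of $h$ at $t$, taken from the right if $t=0$, is $1-b$. Minimality thus gives $b\leq1$ and $t(1-b)=0$. By the choice of the density,
\[
\int_{K_n}e^{s\|y\|_2^2}\dif y=e^{nL(s)}\,\E\big[e^{t(S_n-n)};S_n\leq n\big]\,.
\]
The expectation is at most $1$. For $\delta>0$, the probability of the event $\{nb-\delta\sqrt n\leq S_n\leq nb\}$ has a positive limit by the central limit theorem. On this event $S_n\leq n$ and $t(S_n-n)=t(S_n-nb)\geq-t\delta\sqrt n$. As $\delta$ is arbitrary, the expectation is $e^{o(\sqrt n)}$.
\end{proof}

\section{A representation by length and angle}\label{sec:rep}

Let $\Theta^{(n)}\in[0,\frac\pi2]$ be the angle between $X^{(n)}$ and $E^{(n)}$, and put
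\[
V^{(n)}:=\cos\Theta^{(n)}=\frac{\|P_{E^{(n)}}X^{(n)}\|_2}{\|X^{(n)}\|_2}\,.
\]
Then
\begin{equation}\label{eq:rep}
R^{(n)}=\sqrt{T^{(n)}}\;V^{(n)}\,.
\end{equation}
The law of the angle is classical.

\begin{lemma}\label{lem:angle}
The angle $\Theta^{(n)}$ is independent of $X^{(n)}$, and its density on $[0,\frac\pi2]$ is proportional to $(\cos\theta)^{k_n-1}(\sin\theta)^{n-k_n-1}$.
\end{lemma}

\begin{proof}
Condition on $X^{(n)}=x\neq0$. By rotation invariance, the angle between $x$ and $E^{(n)}$ is distributed as the angle between a standard Gaussian vector and $\R^{k_n}\times\{0\}$, whatever $x$ is. The norms $r_1$ and $r_2$ of the first $k_n$ and the last $n-k_n$ coordinates of that vector have joint density proportional to $r_1^{k_n-1}r_2^{n-k_n-1}e^{-(r_1^2+r_2^2)/2}$. Now substitute $(r_1,r_2)=(r\cos\theta,r\sin\theta)$ and integrate out $r$.
\end{proof}

\section{Proof of auxiliary LDPs}\label{sec:aux}

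In view of \eqref{eq:rep}, we need LDPs for $\bV:=(V^{(n)})_{n\geq2}$ and $\bT:=(T^{(n)})_{n\geq2}$. The law of $V^{(n)}$ does not involve $p$, and that of $T^{(n)}$ does not involve $k_n$.

\subsection{LDP for the sequence $\bV$}

\begin{lemma}\label{lem:V}
If $k_n/n\to\lambda\in[0,1]$, then $\bV$ satisfies an LDP with speed $n$ and rate function
\[
\cI_\bV(v):=\begin{cases}
\frac\lambda2\log\frac\lambda{v^2}+\frac{1-\lambda}2\log\frac{1-\lambda}{1-v^2}&:v\in[0,1]\\
+\infty&:\text{otherwise}\,.
\end{cases}
\]
The only zero of $\cI_\bV$ is $\sqrt\lambda$.
\end{lemma}

\begin{proof}
With $0^0=1$, define continuous functions on $[0,\frac\pi2]$ by
\[
w_n(\theta):=(\cos\theta)^{\frac{k_n-1}n}(\sin\theta)^{\frac{n-k_n-1}n}\,,\qquad w(\theta):=(\cos\theta)^\lambda(\sin\theta)^{1-\lambda}\,.
\]
The density of $\Theta^{(n)}$ is proportional to $w_n^n$. A factor of $w_n$ converges uniformly if its exponent has a positive limit, and it is at most $1$ in any case. Hence $w_n\leq w+o(1)$ uniformly on $[0,\frac\pi2]$. Moreover, $w_n\to w$ locally uniformly on $(0,\frac\pi2)$. Since $w$ is continuous, it follows that
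\[
\limsup_{n\to\infty}\Big(\int_Fw_n^n\Big)^{1/n}\leq\sup_Fw\,,\qquad\liminf_{n\to\infty}\Big(\int_Gw_n^n\Big)^{1/n}\geq\sup_Gw
\]
for non-empty closed $F$ and non-empty relatively open $G$ in $[0,\frac\pi2]$. Taking $F=G=[0,\frac\pi2]$ shows that the $n$-th root of the normalizing constant tends to $\max w$. So $(\Theta^{(n)})$ satisfies an LDP with speed $n$ and rate function $-\log(w/\max w)$ on $[0,\frac\pi2]$.

The function $w$ is maximal exactly when $\cos^2\theta=\lambda$, so this rate function equals $\cI_\bV(\cos\theta)$. As the cosine is a homeomorphism from $[0,\frac\pi2]$ onto $[0,1]$, the lemma follows.
\end{proof}

\subsection{LDP for the sequence $\bT$: the case $p\in[2,\infty]$}

\begin{lemma}\label{lem:Tlarge}
If $p\in[2,\infty]$, then $\bT$ satisfies an LDP with speed $n$ and rate function given by $\cI_\bT(a)=\cJ_p(\sqrt a)$ for $a\geq0$ and $\cI_\bT(a)=+\infty$ for $a<0$.
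\end{lemma}

\begin{proof}
Since $T^{(n)}\geq0$, a rate function for $\bT$ is necessarily infinite on $(-\infty,0)$. If $p=\infty$, the coordinates of $Y^{(n)}$ are independent, so $\frac1n\log\E e^{nsT^{(n)}}=\cI_\infty(s)$ and Proposition \ref{prop:GE} gives the claim.

Let $p<\infty$. By Lemma \ref{lem:tilt},
\[
\lim_{n\to\infty}\frac1n\log\E e^{nsT^{(n)}}=L(s)-L(0)\,,\qquad s\in\R\,.
\]
In particular $L$ is finite and convex. Given $s_0$, choose $t_0\geq0$ with $L(s_0)=t_0+M(s_0,t_0)$. The function $t_0+M(\,\cdot\,,t_0)$ is finite, hence smooth, near $s_0$. It lies above $L$ and touches $L$ at $s_0$, so $L'(s_0+)\leq L'(s_0-)$. By convexity, $L$ is differentiable at $s_0$. Proposition \ref{prop:GE} now gives an LDP with rate function
\[
\cI_\bT(a)=L(0)+\sup_{s\in\R,\ t>0}\,[sa-t-M(s,t)]\,.
\]

It remains to express this through $\cJ_p$. We have $\cI_p(s,\frac1p-t)=M(s,t)-\log c_p$. So for $x,r>0$, by \eqref{eq:scaling} and \eqref{eq:L0},
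\begin{align*}
\cI_p^*(r^2x^2,r^p)&=\frac{r^p}p+\log c_p+\sup_{s\in\R,\ t>0}\,[r^2sx^2-r^pt-M(s,t)]\\
&=\cI_\bT(x^2)+\frac{r^p-1}p-\log r\,.
\end{align*}
The infimum of the left side over $r>0$ is $\cJ_p(x)$ by definition. That of the right side is $\cI_\bT(x^2)$, attained at $r=1$. Finally, $\cJ_p(0)=\inf\emptyset=+\infty$, and $\cI_\bT(0)=+\infty$ because $L(s)\leq M(s,0)\to-\infty$ as $s\to-\infty$.
\end{proof}

\subsection{LDP for the sequence $\bT$: the case $p\in[1,2)$}

\begin{lemma}\label{lem:Tsmall}
If $p\in[1,2)$, then $\bT$ satisfies an LDP with speed $n^{p/2}$ and rate function given by $\cI_\bT(a)=\frac1p(a-m)^{p/2}$ for $a\geq m$ and $\cI_\bT(a)=+\infty$ for $a<m$.
\end{lemma}

\begin{proof}
Let $Z=(Z_1,\ldots,Z_n)$ have independent coordinates with density $f_p$. On $K_n$ the density of $Z$ is at least $c_p^{-n}e^{-n/p}=e^{-nL(0)}$. By Lemma \ref{lem:tilt}, that of $Y^{(n)}$ equals $|K_n|^{-1}=e^{-nL(0)+o(\sqrt n)}$. Hence, uniformly over Borel sets $A\subset\R^n$,
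\begin{equation}\label{eq:domination}
\Pro(Y^{(n)}\in A)\leq e^{o(\sqrt n)}\,\Pro(Z\in A)\,.
\end{equation}
Since $p\geq1$, the factor $e^{o(\sqrt n)}$ is negligible at speed $n^{p/2}$.

\smallskip
\emph{Upper bound.} First let $a<m$. The function $s\mapsto\E e^{s(a-Z_1^2)}$ has value $1$ and right derivative $a-m<0$ at $0$, so it is less than $1$ at some $s>0$. Markov's inequality and \eqref{eq:domination} give a constant $c>0$ such that, for large $n$,
\begin{equation}\label{eq:left}
\Pro(T^{(n)}\leq a)\leq e^{o(\sqrt n)}\big(\E e^{s(a-Z_1^2)}\big)^n\leq e^{-cn}\,.
\end{equation}

Now let $a>m$ and $0<\tau<\frac1p$. Put
\[
u:=\sqrt{n(a-m)}\qquad\text{and}\qquad\varepsilon:=\tau u^{p-2}\,.
\]
Then $\varepsilon\to0$, and $\varepsilon z^2\leq\tau|z|^p$ whenever $|z|\leq u$. We split according to whether some $|Z_i|$ exceeds $u$, and apply Markov's inequality to each part:
\[
\Pro(\|Z\|_2^2\geq na)\leq ne^{-\tau u^p}\,\E e^{\tau|Z_1|^p}+e^{-\varepsilon na}\,\E\big[e^{\varepsilon Z_1^2};|Z_1|\leq u\big]^n\,.
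\]
From $e^x\leq1+xe^x$ and dominated convergence, with integrable majorant $Z_1^2e^{\tau|Z_1|^p}$, we get
\[
\E\big[e^{\varepsilon Z_1^2};|Z_1|\leq u\big]\leq1+\varepsilon\,\E\big[Z_1^2e^{\varepsilon Z_1^2};|Z_1|\leq u\big]=1+\varepsilon(m+o(1))\,.
\]
Since $\varepsilon n(a-m)=\tau u^p$, both summands above are at most $e^{-(\tau-o(1))u^p}$. Using \eqref{eq:domination} and letting $\tau\uparrow\frac1p$, we obtain
\begin{equation}\label{eq:right}
\limsup_{n\to\infty}n^{-p/2}\log\Pro(T^{(n)}\geq a)\leq-\cI_\bT(a)\,.
\end{equation}

For a closed set containing $m$ the upper bound is trivial. For any other closed set it follows from \eqref{eq:left} and \eqref{eq:right}, applied at its nearest points to the left and to the right of $m$, where these exist. The two estimates also show that $T^{(n)}\to m$ in probability.

\smallskip
\emph{Lower bound.} Let $G$ be open and let $a\in G$ with $a\geq m$. If $a=m$, then $\Pro(T^{(n)}\in G)\to1$. If $a>m$, take $u$ as above and note that $u^p=o(n)$. For large $n$,
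\[
C_n:=[u-1,u]\times(n-u^p)^{1/p}\B_p^{n-1}\ \subset\ K_n\ \subset\ [-n^{1/p},n^{1/p}]\times n^{1/p}\B_p^{n-1}\,.
\]
Comparing the volumes of the two cylinders gives
\[
\Pro(Y^{(n)}\in C_n)\geq\frac1{2n^{1/p}}\Big(1-\frac{u^p}n\Big)^{\frac{n-1}p}=e^{-(1+o(1))u^p/p}\,.
\]
Conditionally on $Y^{(n)}\in C_n$, the first coordinate contributes $a-m+o(1)$ to $T^{(n)}$. The vector of the other coordinates is distributed as $\big(\frac{n-u^p}{n-1}\big)^{1/p}Y^{(n-1)}$, so its contribution tends to $m$ in probability. Hence $\Pro(T^{(n)}\in G\mid Y^{(n)}\in C_n)\to1$, and
\[
\liminf_{n\to\infty}n^{-p/2}\log\Pro(T^{(n)}\in G)\geq-\tfrac1p(a-m)^{p/2}\,.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}

By \eqref{eq:rep} and Lemma \ref{lem:angle}, $R^{(n)}=\Phi(T^{(n)},V^{(n)})$, where $\Phi(a,v):=\sqrt{|a|}\,v$ and the two arguments are independent.

\subsection{Proof of Theorem \ref{thm:large}}

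By Lemmas \ref{lem:pair}, \ref{lem:V} and \ref{lem:Tlarge}, the sequence $\bR$ satisfies an LDP with speed $n$ and rate function
\[
\cI_\bR(y)=\inf\big\{\cJ_p(x)+\cI_\bV(v):x\geq0,\ v\in[0,1],\ xv=y\big\}\,.
\]
For $y<0$ the set is empty. For $y>0$ we substitute $v=y/x$ with $x\geq y$ and obtain the stated formula. For $y=0$ we need $x=0$ or $v=0$, so $\cI_\bR(0)$ is the smaller of $\cJ_p(0)$ and $\cI_\bV(0)+\inf_{x\geq0}\cJ_p(x)$. Since $\cI_\bV(0)$ is $+\infty$ for $\lambda>0$ and $0$ for $\lambda=0$, this gives the remaining two cases.\qed

\begin{rmk}
In \cite[Section 4.5]{APT} the transform $\cI_p^*$ is taken over all $(t_1,t_2)\in\R^2$. This does not change $\cI_\bR$. For $p>2$ it does not even change $\cI_p^*$, because $\cI_p=+\infty$ for $t_2>1/p$ and the values at $t_2=1/p$ are limits from below.

For $p=2$ that convention makes $\cJ_2$ equal to $0$ at $1$ and $+\infty$ elsewhere, which gives $\cI_\bR=\cI_\bV$. With ours, Lemma \ref{lem:Tlarge} and $\Pro(T^{(n)}\leq x^2)=x^n$, $x\in[0,1]$, show that $\cJ_2(x)=-\log x$ on $(0,1]$ and $\cJ_2=+\infty$ elsewhere. For $0<y\leq x$, the quantity
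\[
\cI_\bV(y/x)-\log x=\frac\lambda2\log\frac\lambda{y^2}+\frac{1-\lambda}2\log\frac{1-\lambda}{x^2-y^2}
\]
is non-increasing in $x$, so again $\cI_\bR=\cI_\bV$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:small}}

By Lemma \ref{lem:V}, the probability that $V^{(n)}$ lies outside a given neighborhood of $\sqrt\lambda$ is exponentially small in $n$. At the slower speed $n^{p/2}$, the sequence $\bV$ therefore satisfies an LDP whose rate function is $0$ at $\sqrt\lambda$ and $+\infty$ elsewhere. By Lemmas \ref{lem:pair} and \ref{lem:Tsmall}, the sequence $\bR$ satisfies an LDP with speed $n^{p/2}$ and rate function
\[
\cI_\bR(y)=\inf\big\{\tfrac1p(a-m)^{p/2}:a\geq m,\ \sqrt{\lambda a}=y\big\}\,.
\]
As $\lambda>0$, this is the function in the theorem.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Let $\sigma_n$ be the speed and put $H(a,b):=\cI(a)+\cJ(b)$. The level sets of $H$ are compact, and their images under $\Phi$ are the level sets of the claimed rate function. Since $\Phi$ is continuous, it suffices to prove the two LDP bounds for $(A_n,B_n)$ and $H$ on $\R^2$.

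An open set containing $(a,b)$ contains a product of open intervals around $a$ and $b$. The lower bound thus follows from independence.

Let $F\subset\R^2$ be closed and let $\alpha<\inf_FH$. Choose a compact interval $Q$ whose interior contains $\{\cI\leq\alpha\}\cup\{\cJ\leq\alpha\}$. Then $\Pro((A_n,B_n)\notin Q^2)\leq e^{-(\alpha-o(1))\sigma_n}$. By lower semicontinuity, each point of $F$ is interior to a product $D\times D'$ of closed intervals with $\inf_D\cI+\inf_{D'}\cJ>\alpha$. By independence, $\Pro((A_n,B_n)\in D\times D')\leq e^{-(\alpha-o(1))\sigma_n}$. Finitely many such products cover $F\cap Q^2$. Summing these estimates and letting $\alpha\uparrow\inf_FH$ gives the upper bound.
\end{proof}

\end{document}
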